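\documentclass[a4paper,11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\sLambda}{\underline{\Lambda}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abgp}{\mathbb{A}}
\newcommand{\Kz}{\mathrm{K}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
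\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The universal grading of a Frobenius cluster category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grabowski and Pressland presented the Grothendieck group of a Frobenius cluster
category by generators and exchange relations, and deduced that gradings of the
category correspond to homomorphisms out of this group. Their argument passes
through homotopy and derived categories, and later approaches to such
presentations rest on the theory of the index.

In this note, we give a short proof that needs neither. We write down a grading
with values in the proposed presentation, and observe that its degree function
is the required isomorphism.

The same argument shows that the hypotheses of Noetherianity and finite global
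dimension may be removed.
\end{abstract}

\section{Introduction}

Gradings have accompanied cluster algebras since the first paper of Fomin and
Zelevinsky \cite{FZ}. Grabowski \cite{Grabowski} lifted them to triangulated
cluster categories, and Grabowski and Pressland \cite{GP} did the same for
Frobenius cluster categories, which allow frozen variables. The main theorem of
the latter paper \cite[Theorem~3.12]{GP} has two parts. The first says that the
Grothendieck group $\Kz(\cE)$ of such a category is generated by the summands of
a cluster-tilting object $T$, subject to one relation for each pair of exchange
sequences. The second identifies the gradings of $\cE$ by an abelian group
$\abgp$ with the homomorphisms $\Kz(\cE)\to\abgp$.

The proof in \cite{GP} adapts that of Palu \cite[Theorem~10]{Palu09} for
triangulated categories. It realises the bounded derived category of $\cE$ as a
quotient of the bounded homotopy category of $\add T$, and computes the
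Grothendieck group of the kernel, using two lemmas of Palu for these steps. The
statement about gradings is then obtained by dualising.

A second route to presentations of this kind goes through the index. One shows
that the index is well defined, that its failure to be additive depends only on
a module over the stable endomorphism algebra of $T$, and that this dependence
is itself additive. These facts are due to Palu \cite{Palu08} and J\o rgensen
\cite{Jorgensen} for triangulated categories, where Fedele \cite{Fedele} used
them to compute Grothendieck groups, and to Wang, Wei and Zhang \cite[\S3]{WWZ}
for Frobenius extriangulated categories. Ogawa and Shah \cite[\S5]{OS} and Wang
\cite{Wang} give further general versions. These works cover categories that we
do not, but for the theorem of \cite{GP} their preparations turn out to be
unnecessary.

Our aim is to prove that theorem directly from the definition of a grading. The
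idea is to let the group of degrees be the proposed presentation $Q$ of
$\Kz(\cE)$, and to give each summand of $T$ its own class as its degree. This is
a grading, and its degree function is inverse to the natural map
$Q\to\Kz(\cE)$. Degrees are given by an Euler form, so they involve no choices
and there is no well-definedness to check. The tools are long exact sequences
and composition series. In particular we use no derived categories, no
approximations, no Schanuel or horseshoe lemma, and no description of the
Grothendieck group of finitely generated modules.

The ingredients are not new; what we add is the observation that they suffice.
The closest earlier work is \cite{GP} itself, where our identity
\eqref{eq:defect} is used to prove that degrees are additive
\cite[Proposition~3.11(ii)]{GP}, and a form of \eqref{eq:simple} occurs inside
the proof of the main theorem. We prove both here. Measuring an exact sequence
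by the composition factors of its defect is Auslander's method \cite{Auslander},
the use of the Euler form in this setting comes from Fu and Keller
\cite{FuKeller}, and Lemma~\ref{l:generate} is the universal extension argument
of Bongartz \cite{Bongartz}.

\section{Preliminaries}

This section contains only the definitions needed to state the theorem, taken
from \cite{GP}. Categories are essentially small and $\CC$-linear. For an
algebra $A$, we write $\fgmod A$ and $\fd A$ for the categories of finitely
generated and of finite dimensional left $A$-modules.

\subsection{Frobenius cluster categories}\label{s:categories}

Let $\cE$ be a Frobenius exact category. We write $\sHom_\cE(X,Y)$ for the
quotient of $\Hom_\cE(X,Y)$ by the maps that factor through a projective object.
We call $\cE$ \emph{stably $2$-Calabi--Yau} if these quotients are finite
dimensional and $\Ext^1_\cE(X,Y)$ is functorially dual to $\Ext^1_\cE(Y,X)$. The
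spaces $\Ext^1_\cE(X,Y)\cong\sHom_\cE(\Omega X,Y)$ are then finite dimensional
too. A \emph{cluster-tilting object} $T$ satisfies
\[
\add T=\{X:\Ext^1_\cE(T,X)=0\}=\{X:\Ext^1_\cE(X,T)=0\}.
\]

\begin{definition}[{\cite[Definition~3.5]{GP}}]
A \emph{Frobenius cluster category} is a Krull--Schmidt, stably
$2$-Calabi--Yau Frobenius category that has cluster-tilting objects, all of
whose endomorphism algebras have global dimension at most $3$.
\end{definition}

Fix such a category $\cE$ and a basic cluster-tilting object
$T=T_1\oplus\dots\oplus T_n$, whose non-projective indecomposable summands are
$T_1,\dots,T_r$. The group $\Kz(\add T)$ is free on the classes $[T_i]$. Put
\[
\Lambda=\End_\cE(T)^{\mathrm{op}},\qquad
\sLambda=\sEnd_\cE(T)^{\mathrm{op}},\qquad F=\Hom_\cE(T,-).
\]
By the Krull--Schmidt property, the simple $\Lambda$-modules are the tops $S_i$
of the projective modules $FT_i$. Those of the finite dimensional quotient
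algebra $\sLambda$ are $S_1,\dots,S_r$. As in \cite{GP}, we assume that
$\Lambda$ is Noetherian, and adopt the convention that every $S_i$ is finite
dimensional, hence one-dimensional. Proposition~\ref{p:general} will show how
little depends on these assumptions.

For $1\leq k\leq r$, the \emph{exchange sequences}
\begin{equation}\label{eq:exchange}
0\to T_k^*\to Y_k\to T_k\to0\qquad\text{and}\qquad
0\to T_k\to X_k\to T_k^*\to0
\end{equation}
are defined in \cite{GP} by lifting to $\cE$ the two triangles that make up the
Auslander--Reiten $4$-angle of $T_k$ in the stable category
\cite[Definition~3.8, Theorem~3.10]{IY}. We use only the following part of this
definition: $X_k$ and $Y_k$ lie in $\add T$, and $Y_k\to T_k$ is right almost
split in the stable category of $\add T$. The latter means that
\begin{equation}\label{eq:sink}
\sHom_\cE(T,Y_k)\to\sHom_\cE(T,T_k)\quad\text{has cokernel }S_k.
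\end{equation}
When the quiver of $\Lambda$ has no loop at $k$, these are the familiar
sequences describing the mutation of $T$ at $T_k$.

\subsection{Gradings and degrees}

For $M\in\fgmod\Lambda$ and $N\in\fd\Lambda$, the Euler form is
\[
\ip{M}{N}=\sum_{j\geq0}(-1)^j\dim\Ext^j_\Lambda(M,N).
\]
It is finite by the assumptions on $\Lambda$, and additive on exact sequences in
each variable by the long exact sequences for $\Ext$.

Let $\abgp$ be an abelian group. Each $G\in\Kz(\fd\Lambda)\otimes_\ZZ\abgp$ has
the form $G=\sum_i[S_i]\otimes G_i$ for unique $G_i\in\abgp$, and we set
\[
\ip{M}{G}=\sum_{i=1}^n\ip{M}{S_i}\,G_i,\qquad \deg_G(X)=\ip{FX}{G}
\]
for $M\in\fgmod\Lambda$ and $X\in\cE$. (That $FX$ is finitely generated is part
of Lemma~\ref{l:generate}.) The function $\deg_G$ is additive on direct sums,
and since $\ip{FT_i}{S_j}=\delta_{ij}$ we have
\begin{equation}\label{eq:values}
\deg_G(T_i)=G_i.
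\end{equation}

\begin{definition}[{\cite[Definition~3.7]{GP}}]
The element $G$ is an \emph{$\abgp$-grading} of $\cE$ if $\ip{M}{G}=0$ for every
$M\in\fgmod\sLambda$.
\end{definition}

\section{Gradings and the Grothendieck group}

We begin by checking that the summands of $T$ generate $\Kz(\cE)$.

\begin{lemma}\label{l:generate}
Every $X\in\cE$ fits into an exact sequence $0\to T^m\to R\to X\to0$ with
$R\in\add T$, and this sequence remains exact under $F$.
\end{lemma}

\begin{proof}
Choose a basis $\eta_1,\dots,\eta_m$ of $\Ext^1_\cE(X,T)$, and let the sequence
represent $(\eta_1,\dots,\eta_m)\in\Ext^1_\cE(X,T^m)$. In the exact sequence
\[
\Hom_\cE(T^m,T)\to\Ext^1_\cE(X,T)\to\Ext^1_\cE(R,T)\to\Ext^1_\cE(T^m,T)=0,
\]
the first map sends the $j$th projection to $\eta_j$, so it is onto. Hence
$\Ext^1_\cE(R,T)=0$, that is, $R\in\add T$. The last claim holds because
$\Ext^1_\cE(T,T^m)=0$.
\end{proof}

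Next we recognise gradings by their degree functions.

\begin{proposition}\label{p:criterion}
For $G\in\Kz(\fd\Lambda)\otimes_\ZZ\abgp$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is a grading;
\item $\deg_G$ is additive on the exact sequences of $\cE$;
\item $\deg_G(X_k)=\deg_G(Y_k)$ for $1\leq k\leq r$.
\end{enumerate}
\end{proposition}

\begin{proof}
An exact sequence $0\to X\to Y\to Z\to0$ in $\cE$ yields an exact sequence of
modules $0\to FX\to FY\to FZ\to C\to0$, and we call $C$ its \emph{defect}. Thus
\begin{equation}\label{eq:defect}
\deg_G(X)-\deg_G(Y)+\deg_G(Z)=\ip{C}{G}.
\end{equation}
A map $T\to Z$ that factors through a projective lifts to $Y$. So $C$ is also
the cokernel of $\sHom_\cE(T,Y)\to\sHom_\cE(T,Z)$, and in particular
$C\in\fgmod\sLambda$. This gives (a)$\Rightarrow$(b).

If (b) holds, then both sides of (c) equal $\deg_G(T_k)+\deg_G(T_k^*)$.

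The first sequence in \eqref{eq:exchange} has defect $S_k$, by \eqref{eq:sink}.
The second has defect $0$, as $\Ext^1_\cE(T,T_k)=0$. Subtracting the two
resulting instances of \eqref{eq:defect}, we find
\begin{equation}\label{eq:simple}
\deg_G(X_k)-\deg_G(Y_k)=\ip{S_k}{G}.
\end{equation}
Every $M\in\fgmod\sLambda$ has a finite composition series with factors among
$S_1,\dots,S_r$, so (c)$\Rightarrow$(a).
\end{proof}

The theorem follows by making two choices of $G$.

\begin{theorem}[{\cite[Theorem~3.12]{GP}}]\label{t:main}
Let $\cE$ be a Frobenius cluster category, and $T$ a cluster-tilting object for
which $\Lambda$ is Noetherian.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The inclusion $\add T\subseteq\cE$ induces an isomorphism
\[
\pi\colon Q:=\Kz(\add T)\big/\bigl([X_k]-[Y_k]:1\leq k\leq r\bigr)
\longrightarrow\Kz(\cE).
\]
\item For every abelian group $\abgp$, the map $G\mapsto\deg_G$ is an
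isomorphism from the group of $\abgp$-gradings of $\cE$ to
$\Hom_\ZZ(\Kz(\cE),\abgp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The map $\pi$ is well defined because $[X_k]=[T_k]+[T_k^*]=[Y_k]$ in
$\Kz(\cE)$, and it is surjective by Lemma~\ref{l:generate}. Take $\abgp=Q$ and
\[
\Gamma=\sum_{i=1}^n[S_i]\otimes[T_i]\in\Kz(\fd\Lambda)\otimes_\ZZ Q.
\]
By \eqref{eq:values}, we have $\deg_\Gamma(U)=[U]$ for all $U\in\add T$. So
$\Gamma$ satisfies (c) by the definition of $Q$, and therefore satisfies (b).
Thus $\deg_\Gamma$ is a homomorphism $\Kz(\cE)\to Q$ with
$\deg_\Gamma\circ\,\pi=\mathrm{id}_Q$, and $\pi$ is injective.

(ii) The map is additive in $G$, takes values in $\Hom_\ZZ(\Kz(\cE),\abgp)$ by
(a)$\Rightarrow$(b), and is injective by \eqref{eq:values}. Given
$h\colon\Kz(\cE)\to\abgp$, put $G=\sum_i[S_i]\otimes h[T_i]$. Then $\deg_G$
agrees with $h$ on $\add T$, so $G$ satisfies (c) and is a grading. The
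homomorphisms $\deg_G$ and $h$ agree on the generators $[T_i]$ of $\Kz(\cE)$, so
they are equal.
\end{proof}

\begin{remark}
We call $\Gamma$ the \emph{universal grading}, since the theorem shows that each
$\abgp$-grading is the image of $\Gamma$ under a unique homomorphism
$Q\to\abgp$. In the notation of Lemma~\ref{l:generate}, we have
$\deg_\Gamma(X)=[R]-m[T]$, which is the image in $Q$ of the index of $X$. So the
additivity of the index modulo exchange relations, which the second route of the
introduction has to establish beforehand, is here a consequence.
\end{remark}

This completes the proof of the theorem of \cite{GP}. The authors of that paper
point out that Noetherianity of $\Lambda$ can be hard to verify. In the argument
above, this hypothesis and the bound on the global dimension serve only to make
the Euler form finite, and for the modules that we need this is automatic.

\begin{proposition}\label{p:general}
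Let $\cE$ be any Krull--Schmidt, stably $2$-Calabi--Yau Frobenius category with
a basic cluster-tilting object $T$. Then Theorem~\ref{t:main}\textup{(i)} holds.
If the $S_i$ are finite dimensional, then gradings and their degrees are still
defined, and Theorem~\ref{t:main}\textup{(ii)} holds.
\end{proposition}

\begin{proof}
Let $D_i$ be the division ring $\End_\Lambda(S_i)$. Call a $\Lambda$-module $M$
\emph{small} if $\bigoplus_j\Ext^j_\Lambda(M,S_i)$ is finite dimensional over
$D_i$ for each $i$. For such $M$, define $\ip{M}{S_i}$ as before, but with
dimensions taken over $D_i$. If two terms of a short exact sequence are small,
then the long exact sequence shows that the third is small and that
$\ip{-}{S_i}$ is additive on the sequence.

Each $FT_i$ is small, with $\ip{FT_i}{S_j}=\delta_{ij}$. Hence every $FX$ is
small, by Lemma~\ref{l:generate}. Splitting $0\to FX\to FY\to FZ\to C\to0$ into
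two short exact sequences shows that every defect is small. In particular
$S_1,\dots,S_r$ are small, and so is every module in $\fgmod\sLambda$, by
induction on its length.

These are all the modules on which we evaluated the form. The proofs of
Proposition~\ref{p:criterion} and Theorem~\ref{t:main} therefore apply
unchanged, once $\sum_i[S_i]\otimes G_i$ is read as the tuple
$(G_1,\dots,G_n)\in\abgp^n$. This proves (i). If the $S_i$ are finite
dimensional, then $D_i=\CC$ and $\abgp^n=\Kz(\fd\Lambda)\otimes_\ZZ\abgp$, so we
have the original definitions and obtain (ii).
\end{proof}

\section{Examples}

The first example computes a universal grading. The second explains the
convention on simple modules made in Section~\ref{s:categories}.

\begin{example}
Let $\cE$ be the category of finite dimensional modules over the preprojective
algebra of type $\mathsf{A}_2$. Its indecomposable objects are the simple
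modules $L_1,L_2$ and their projective covers $W_1,W_2$. For
$T=L_1\oplus W_1\oplus W_2$, the exchange sequences are
\[
0\to L_2\to W_1\to L_1\to0\qquad\text{and}\qquad0\to L_1\to W_2\to L_2\to0.
\]
So $Q$ is free on $a=[L_1]$ and $b=[W_1]=[W_2]$, and $\deg_\Gamma(L_2)=b-a$. If
we identify $a$ with $(1,0)$ and $b$ with $(1,1)$, the universal degree of a
module is its dimension vector.
\end{example}

\begin{example}
Let $\cE$ be the category of finite dimensional vector spaces over the field
$\CC(t)$, and let $T=\CC(t)$. The stable category is zero, and $\Lambda=\CC(t)$
is Noetherian of global dimension $0$. We have $\Kz(\cE)=\ZZ$, as
Proposition~\ref{p:general} predicts. However, $\Lambda$ has no non-zero module
of finite dimension over $\CC$, so $\Kz(\fd\Lambda)=0$. Thus the convention that
the $S_i$ are finite dimensional cannot be omitted from part (ii) of the
theorem, although it is irrelevant to part (i).
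\end{example}

\end{document}
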